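\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{Heat Diffusion on Periodic Spaces at All Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Riemannian $\Z^k$-cover of a closed manifold. We determine the heat kernel of $M$, for all times $t$ and distances $d$, up to a factor $e^{O(1+d/t)}$, and we find its exact asymptotics when $t\to\infty$ and $d=o(t\log t)$. In general, neither the error factor nor the range can be improved. For a nonelementary hyperbolic covering group we find the exact asymptotics when $d\asymp t$, which answers a question of Lott.
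\end{abstract}
\maketitle

\section{Introduction}

Let $p(t,x,y)$ be the heat kernel of $\Delta=\operatorname{div}\operatorname{grad}$ on a complete connected Riemannian manifold $M$ of dimension $n$. Suppose that $\Z^k$, $k\ge1$, acts on $M$ by isometries, freely and properly, with compact quotient $X$. The behavior of $p(t,x,y)$ depends on how $d=d(x,y)$ compares with $t$.

For $d=O(\sqrt t)$, Lott \cite{Lott} found a Gaussian limit whose covariance comes from the Hodge inner product on $\mathrm H^1(X;\R)$. Pointwise versions and complete expansions are in \cite{KS,MT}. For $d=O(t)$, the Gaussian exponent has to be replaced by a large deviation rate. For periodic operators on Euclidean space, the exact asymptotics in this regime were obtained by Tsuchida \cite{Ts} in one dimension, announced by Agmon in general, and proved by Hebbar, Koralov and Nolen \cite{HKN}; see also \cite{LTY}. Norris \cite{No} gave global bounds and logarithmic asymptotics for such operators. In this paper we remove the restriction $d=O(t)$, and we find where the asymptotic formula stops being true.

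To state the results, let $\Phi:M\to\R^k$ be the harmonic map, unique up to a constant, with $\Phi(\gamma x)=\Phi(x)+\gamma$ for $\gamma\in\Z^k$. For $\xi\in\R^k$, the operator $e^{-\xi\cdot\Phi}\Delta e^{\xi\cdot\Phi}$ descends to $X$. Let $\Lambda(\xi)$ be its principal eigenvalue and let $\phi_\xi>0$ be its principal eigenfunction, normalized so that $\int_X\phi_\xi\phi_{-\xi}=1$. As we shall see, $\nabla\Lambda$ is a diffeomorphism of $\R^k$ and $\Lambda''>0$.

\begin{definition}
Given $t>0$ and $x,y\in M$, define $v,\xi\in\R^k$ by
\[
v=\frac{\Phi(y)-\Phi(x)}{t}=\nabla\Lambda(\xi).
\]
Let $I(v)=\xi\cdot v-\Lambda(\xi)$ be the Legendre transform of $\Lambda$, and put
\[
P(t,x,y)=\frac{\phi_\xi(x)\,\phi_{-\xi}(y)}{(2\pi t)^{k/2}\sqrt{\det\Lambda''(\xi)}}\;e^{-tI(v)}.
\]
\end{definition}

\begin{proposition}\label{p1}
There is a $C>0$ such that for all $t\ge1$ and $x,y\in M$,
\[
\left|\frac{p(t,x,y)}{P(t,x,y)}-1\right|\le\frac Ct\,e^{C\,d(x,y)/t}.
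\]
In particular, $p/P\to1$ as $t\to\infty$, uniformly in any region $d(x,y)=o(t\log t)$.
\end{proposition}

The next estimate has no restriction on $t$, $x$ or $y$.

\begin{proposition}\label{p2}
There is a $C>0$ such that for all $t>0$ and $x,y\in M$,
\[
\frac{e^{-tI(v)-C(1+d(x,y)/t)}}{\vol B(x,\sqrt t)}\le p(t,x,y)\le
\frac{e^{-tI(v)+C(1+d(x,y)/t)}}{\vol B(x,\sqrt t)}.
\]
\end{proposition}

One might hope that $p\sim P$ uniformly on all of $M\times M$. This is false, even up to a constant factor.

\begin{proposition}\label{p3}
For each $k\ge1$ there are a manifold $M$ as above, a constant $C$, and an isometry $\iota$ of $M$ which commutes with $\Z^k$ and preserves $\Phi$, with the following property. For all large $t$ and all $R\ge\log t$, there are $x,y\in M$ with
\[
d(x,y)\le CRt,\qquad p(t,x,\iota y)\le Ce^{-R}\,p(t,x,y).
\]
\end{proposition}

The main terms in Propositions \ref{p1} and \ref{p2} do not change when $y$ is replaced by $\iota y$. Hence the term $Cd/t$ in Proposition \ref{p2} cannot be replaced by $o(d/t)$. Taking $R=\log t$, we also see that $P$ can be wrong by a power of $t$ in the region $d\le Ct\log t$. Scaling up the metric makes this last constant as small as we like. Thus $d=o(t\log t)$ is exactly the range in which $p\sim P$ holds for every periodic manifold.

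\medskip\noindent
{\bf Examples:}\\
1. As $\Lambda$ is even, \cite[Lemma 1]{Lott} gives $I(v)=\frac14\langle v,v\rangle_{\R^k}+O(|v|^4)$, where $\langle\cdot,\cdot\rangle_{\R^k}$ is Lott's effective metric. Put $y=\gamma x$ in Proposition \ref{p1}, with $|\gamma|^2\le Ct$, and integrate over a fundamental domain. We recover the theorem of \cite{Lott}, with relative error $O(t^{-1})$.\\
2. Put $y=\gamma x$ in Proposition \ref{p2} and let $t\to0$. Varadhan's formula gives $\limsup|d(x,\gamma x)^2-4t^2I(\gamma/t)|\le Cd(x,\gamma x)$. Applying this to multiples of $\gamma$ shows that $4t^2I(\gamma/t)\to\|\gamma\|^2$, where $\|\cdot\|$ is the stable norm. Hence $|d(x,\gamma x)-\|\gamma\||\le C$, which is Burago's theorem \cite{Bu}.

\medskip
Lott also asked for an extension of his result to nonabelian groups, such as surface groups, and suggested the regime $d\asymp t$. Suppose now that the covering group $\Gamma$ is a nonelementary word-hyperbolic group. The bottom $\lambda_0$ of the spectrum of $-\Delta$ is then positive \cite{Br}. For $x\ne y$ and $\re z<\lambda_0$, put
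\[
G_z(x,y)=\int_0^\infty e^{zt}p(t,x,y)\,dt.
\]
The function $\ell(\lambda)=\log G_\lambda(x,y)$ is strictly convex on $(-\infty,\lambda_0)$.

\begin{proposition}\label{p4}
Let a nonelementary word-hyperbolic group $\Gamma$ act on $M$ by isometries, freely, properly and cocompactly. Fix $C_0>1$. In the region $C_0^{-1}t\le d(x,y)\le C_0t$, for large $t$, the equation $\ell'(\lambda)=t$ has a unique solution $\lambda<\lambda_0$. It satisfies $\ell''(\lambda)\asymp t$, and uniformly in the region,
\[
p(t,x,y)=\frac{e^{-\lambda t}\,G_\lambda(x,y)}{\sqrt{2\pi\,\ell''(\lambda)}}\,\bigl(1+O(t^{-1})\bigr).
\]
\end{proposition}

No curvature assumption is made. On hyperbolic $3$-space the main term is exactly the heat kernel. A formula of this type was proved by Lalley \cite{La} for nearest-neighbor random walks on homogeneous trees. For fixed $x$ and $y$, the asymptotics on negatively curved universal covers are due to Ledrappier and Lim \cite{LL}. We do not treat the ranges $d=o(t)$ and $d\gg t$ in the hyperbolic case.

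Proposition \ref{p1} is proved by the usual method of tilting and Fourier analysis, as in \cite{HKN,LTY}. The new point is that a time step of size $1/(1+|\xi|)$ keeps all constants singly exponential in $|\xi|$. For Proposition \ref{p2} we cut and reassemble typical diffusion paths. This idea comes from Burago \cite{Bu}, and it was used for first-order Hamilton--Jacobi equations by Tran and Yu \cite{TY}. Our use of convex hulls is in the spirit of Alexander \cite{Al}. Proposition \ref{p4} builds on the inequalities of Ancona \cite{An}, in the uniform form found for random walks by Gou\"ezel and Lalley \cite{GL,Go}. Its main new step is to show that $G_z(x,y)$ has no zeros near the real axis, uniformly in $x$ and $y$.

\section{Proof of Proposition \ref{p1}}

We begin with some standard estimates \cite{LY}. The letters $c,C$ denote positive constants which depend only on $M$ and may change from line to line. For $t$ in a bounded interval,
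\begin{equation}\label{gauss}
c\,t^{-n/2}e^{-Cd(x,y)^2/t}\le p(t,x,y)\le C\,t^{-n/2}e^{-c\,d(x,y)^2/t}.
\end{equation}
A positive solution $w$ of the heat equation on $(0,\infty)\times M$ satisfies
\begin{equation}\label{LY}
w(s,x)\le w(s+\sigma,y)\Bigl(1+\frac\sigma s\Bigr)^n\exp\Bigl(\frac{d(x,y)^2}{2\sigma}+C\sigma\Bigr)
\qquad(s,\sigma>0).
\end{equation}
The map $\Phi$ is Lipschitz and $d(x,y)\le C(1+|\Phi(y)-\Phi(x)|)$. We shall also need a quantitative form of Laplace's method.

\begin{lemma}\label{laplace}
Let $A\ge2$, and let $F$ and $a$ be holomorphic and bounded by $A$ on $\{\theta\in\C^k:|\theta|<2/A\}$. Suppose that $F(0)=0$, $\nabla F(0)=0$, that $H=-F''(0)$ is real, and that $\re F(\theta)\le-|\theta|^2/A$ for real $\theta$. Then for $t\ge1$,
\[
\int_{\theta\in\R^k,\ |\theta|<1/A}e^{tF(\theta)}a(\theta)\,d\theta=\frac{a(0)\,(2\pi/t)^{k/2}}{\sqrt{\det H}}+O\bigl(A^Ct^{-k/2-1}\bigr),
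\]
with constants depending only on $k$.
\end{lemma}
\begin{proof}
Let $F_2$ and $F_3$ be the quadratic and cubic Taylor terms of $F$. Both $\re F$ and $F_2$ are at most $-|\theta|^2/A$. By Taylor's formula and Cauchy's estimates,
\begin{align*}
e^{tF}a={}&e^{tF_2}\bigl(a(0)+\nabla a(0)\cdot\theta+a(0)tF_3\bigr)\\
&+O\bigl(A^C(|\theta|^2+t|\theta|^4+t^2|\theta|^6)\,e^{-t|\theta|^2/A}\bigr).
\end{align*}
The odd terms integrate to zero. The error term and the Gaussian tail over $|\theta|\ge1/A$ contribute $O(A^Ct^{-k/2-1})$.
\end{proof}

Fix $\xi\in\R^k$. Put $\rho=1+|\xi|$ and $u=e^{\xi\cdot\Phi}\phi_\xi$, so that $\Delta u=\Lambda(\xi)u$. From now on, $A$ denotes a quantity of the form $e^{C\rho}$, which may increase from line to line. On $X$ we have
\[
\Delta\log\phi_\xi+|\xi\cdot d\Phi+d\log\phi_\xi|^2=\Lambda(\xi).
\]
Integrating this, and also evaluating it at a maximum of $\phi_\xi$, gives
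\begin{equation}\label{quad}
c|\xi|^2\le\Lambda(\xi)\le C|\xi|^2.
\end{equation}
Apply (\ref{LY}) to $e^{s\Lambda(\xi)}u$, with $\sigma=d(x,y)/\rho$ and $s\to\infty$. We obtain
\begin{equation}\label{lip}
|\log u(x)-\log u(y)|\le C\rho\,d(x,y).
\end{equation}
In particular, $\sup\phi_\xi\le A\inf\phi_\xi$.

The tilted kernel
\begin{equation}\label{tilt}
q(t,x,y)=e^{-t\Lambda(\xi)}\,p(t,x,y)\,\frac{u(y)}{u(x)}
\end{equation}
is the transition density of a $\Z^k$-invariant diffusion on $M$. Replacing $\xi$ by $-\xi$ in $e^{-\xi\cdot\Phi}\Delta e^{\xi\cdot\Phi}$ gives the adjoint operator. Hence $\Lambda$ is even, and the projection of the diffusion to $X$ has stationary density $\nu=\phi_\xi\phi_{-\xi}$. Note that $1/A\le\nu\le A$.

Let $\tau$ be a time step with $1/(2\rho)\le\tau\le1/\rho$. By (\ref{gauss}), (\ref{quad}) and (\ref{lip}),
\begin{equation}\label{step}
e^{-C\rho(1+d(x,y)^2)}\le q(\tau,x,y)\le A\,e^{-2\rho\,d(x,y)}.
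\end{equation}
For small $\theta\in\C^k$, or any $\theta\in\R^k$, let $Q_\theta$ be the operator on $C(X)$ with kernel
\[
Q_\theta(x,y)=\sum_{\gamma\in\Z^k}q(\tau,x,\gamma y)\,e^{i\theta\cdot(\Phi(\gamma y)-\Phi(x))}.
\]
By (\ref{step}), the kernel is holomorphic in $\theta$ for $|\theta|<c$. It is bounded by $A$ there and for real $\theta$.

\begin{lemma}\label{spec}
{\rm(i)} If $\theta\in[-\pi,\pi]^k$ then $\|Q_\theta\|\le1-|\theta|^2/A$.

{\rm(ii)} On a complex ball $|\theta|<1/A$, the operator $Q_\theta$ has a simple eigenvalue $\mu(\theta)$, with spectral projection $\Pi_\theta$. Both are holomorphic in $\theta$, and
\[
|\mu(\theta)-1|\le\tfrac12,\qquad\|\Pi_\theta\|\le C,\qquad
\|Q_\theta^m-\mu(\theta)^m\Pi_\theta\|\le Ae^{-m/A}\quad(m\ge0).
\]
Furthermore, $\Pi_0f=\int_Xf\nu$, and $\mu(-i\eta)=e^{\tau(\Lambda(\xi+\eta)-\Lambda(\xi))}$ for small real $\eta$.
\end{lemma}
\begin{proof}
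Choose lifts $x,y$ with $d(x,y)\le\diam X$. By (\ref{step}), the terms of $Q_0(x,y)$ with $\gamma=0,e_1,\dots,e_k$ are each at least $\delta=e^{-C\rho}$. Hence for $\theta\in[-\pi,\pi]^k$,
\[
|Q_\theta(x,y)|\le Q_0(x,y)-\delta\Bigl(k+1-\Bigl|1+\sum_je^{i\theta_j}\Bigr|\Bigr)\le Q_0(x,y)-c\,\delta|\theta|^2.
\]
Integrating over $y\in X$ proves (i).

Put $\beta=\min(\frac12,\delta\vol X)$. As $Q_0(x,y)\ge\delta$, Doeblin's argument gives $\|Q_0^m-\Pi_0\|\le2(1-\beta)^m$. Thus
\[
(z-Q_0)^{-1}=\frac{\Pi_0}{z-1}+\sum_{m\ge0}z^{-m-1}(Q_0^m-\Pi_0)
\]
has norm at most $C/\beta$ when $|z|\ge1-\beta/2$ and $|z-1|\ge\beta/4$. Since $\|Q_\theta-Q_0\|\le A|\theta|$, the resolvent of $Q_\theta$ obeys the same bound, with $2C$ in place of $C$, on a ball $|\theta|<1/A$. Integrating it over the circles $|z-1|=\beta/4$ and $|z|=1-\beta/2$ gives the stated estimates. Finally, $\phi_{\xi+\eta}/\phi_\xi$ is an eigenfunction of $Q_{-i\eta}$ with eigenvalue $e^{\tau(\Lambda(\xi+\eta)-\Lambda(\xi))}$. This eigenvalue tends to $1$ as $\eta\to0$, so it is $\mu(-i\eta)$.
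\end{proof}

We return to the proof of Proposition \ref{p1}. Put
\[
F(\theta)=\tau^{-1}\log\mu(\theta)-i\theta\cdot\nabla\Lambda(\xi).
\]
By Lemma \ref{spec}, $F$ is bounded by $A$, it vanishes to second order at $0$, and $F''(0)=-\Lambda''(\xi)$. Also $\re F(\theta)\le-|\theta|^2/A$ for real $\theta$. With Cauchy's estimates, this gives
\begin{equation}\label{hess}
1/A\le\Lambda''(\xi)\le A.
\end{equation}
Thus $\Lambda$ is strictly convex. By (\ref{quad}), $\nabla\Lambda$ is a diffeomorphism of $\R^k$, with $|\nabla\Lambda(\xi)|\asymp|\xi|$ and $I(v)\asymp|v|^2$.

Now let $\xi$ be the vector associated to $(t,x,y)$. Then
\begin{equation}\label{pq}
p(t,x,y)=e^{-tI(v)}\,\frac{\phi_\xi(x)}{\phi_\xi(y)}\,q(t,x,y),\qquad
\rho\le C\Bigl(1+\frac{d(x,y)}t\Bigr).
\end{equation}
For $t\ge1$, take $N=\lceil t\rho\rceil\ge t$ and $\tau=t/N$. Fourier inversion on $\Z^k$ gives
\[
q(t,x,y)=\int_{[-\pi,\pi]^k}e^{-it\theta\cdot v}\,\bigl[Q_\theta^{N-1}Q_\theta(\cdot,y)\bigr](x)\,\frac{d\theta}{(2\pi)^k}.
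\]
By Lemma \ref{spec}(i), the part of the integral outside of a ball of radius $1/A$ is $O(Ae^{-t/A})$. Inside the ball, Lemma \ref{spec}(ii) shows that the integrand is $e^{tF(\theta)}a(\theta)+O(Ae^{-t/A})$, where
\[
a(\theta)=\mu(\theta)^{-1}\bigl[\Pi_\theta Q_\theta(\cdot,y)\bigr](x).
\]
Here $|a|\le A$ and $a(0)=\nu(y)$. Lemma \ref{laplace}, (\ref{hess}) and the bound $\nu\ge1/A$ now give
\begin{equation}\label{llt}
q(t,x,y)=\frac{\nu(y)}{(2\pi t)^{k/2}\sqrt{\det\Lambda''(\xi)}}\,\bigl(1+O(A/t)\bigr).
\end{equation}
The proposition follows from (\ref{pq}) and (\ref{llt}).

\section{Proof of Proposition \ref{p2}}

We keep the notation of the last section. We use the following theorem of Stromquist and Woodall \cite{SW}: given $m$ nonatomic probability measures on an interval and $\alpha\in[0,1]$, some union of at most $m$ subintervals has measure $\alpha$ for each of them. Let $f:[0,N]\to\R^k$ be Lipschitz. Apply the theorem to multiples of $ds$ and of $(f_j'+L)\,ds$, for $1\le j\le k$ and $L$ large. We get a union $E$ of at most $k+1$ intervals with
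\begin{equation}\label{cut}
|E|=\alpha N,\qquad\int_Ef'=\alpha\bigl(f(N)-f(0)\bigr).
\end{equation}

Put $N_0=(k+1)^2+2$. If $t\rho\le N_0$ then $t$ and $d(x,y)$ are bounded, and the proposition follows from (\ref{gauss}) and $tI(v)\le Cd(x,y)^2/t$. So assume that $t\rho>N_0$. By (\ref{pq}), it is enough to show that
\begin{equation}\label{goal}
1/A\le q(t,x,y)\vol B(x,\sqrt t)\le A.
\end{equation}
If $t\ge e^{C_1\rho}$, with $C_1$ a large constant, this follows from (\ref{llt}), since $\vol B(x,\sqrt t)\asymp t^{k/2}$. Fix such a $C_1$ and suppose that $t<e^{C_1\rho}$. Put $N=\lceil t\rho\rceil$ and $\tau=t/N$. Then $N\le A$ and $1/A\le\vol B(x,\sqrt t)\le A$. By (\ref{step}) and the Markov property, $q(t,x,y)\le A$. It remains to prove the following.

\begin{lemma}\label{paths}
In this situation, $q(t,x,y)\ge1/A$.
\end{lemma}
\begin{proof}
We first record two gluing inequalities. Fix $D\ge1$ and let $s,s'\ge\tau$. By (\ref{LY}), (\ref{quad}) and (\ref{lip}),
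\begin{equation}\label{move}
q(s+\sigma,a,b')\ge q(s,a,b)/A\qquad\text{if }d(b,b')\le D,\quad\tau/2\le\sigma\le D\tau,
\end{equation}
where $A$ now depends on $D$. The same holds for a change of the first point. Using these with $\sigma=\tau/2$, and restricting the Chapman--Kolmogorov integral to $B(b,1)$, gives
\begin{equation}\label{glue}
q(s+\tau+s',a,b')\ge q(s,a,b)\,q(s',a',b')/A\qquad\text{if }d(b,a')\le D.
\end{equation}

Let $x_0,\dots,x_N$ be the Markov chain with transition density $q(\tau,\cdot,\cdot)$, where $x_0$ has density $\nu$ on a fundamental domain. Put $Z=\Phi(x_N)-\Phi(x_0)$. Differentiating the eigenvalue $\mu(\theta)$ at $0$ shows that each step has mean displacement $\tau\nabla\Lambda(\xi)$. Hence $\E Z=tv$. By (\ref{step}),
\begin{equation}\label{moment}
\Prob\bigl(d(x_i,x_{i+1})>R\bigr)\le e^{\rho(C-R)},\qquad\text{and so}\quad\E|Z|^2\le CN^2.
\end{equation}
Call a path good if all of its steps have length at most $R$, and
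\[
q((j-i)\tau,x_i,x_j)\ge\epsilon\qquad\text{for all }i<j.
\]
The probability that the path is not good is at most
\[
Ne^{\rho(C-R)}+N^2\epsilon\,\sup_a\vol B(a,RN).
\]
As $N\le A$, we can make this less than $1/(4N^2)$ with a constant $R$ and with $\epsilon=1/A$. By Cauchy--Schwarz, $\E[Z\mid\text{good}]=tv+O(1)$. By Carath\'eodory's theorem, there are good paths with displacements $Z_0,\dots,Z_k$, and weights $\alpha_l\ge0$ of sum $1$, such that
\[
\sum_l\alpha_lZ_l=tv+O(1).
\]

Apply (\ref{cut}), with $\alpha=\alpha_l$, to the piecewise linear interpolation of $\Phi$ along the $l$-th path. Altogether we get at most $(k+1)^2$ intervals, with total length $N$ and total displacement $tv+O(1)$. Shrink them to have integer endpoints. Then remove further steps from their ends, if necessary, until the total length is at most $N-N_0$, and discard the intervals of length zero. Only a bounded number of steps are lost, each of length at most $R$. We are left with $m\le(k+1)^2$ pieces of good paths. Their total length lies in $[N-C,N-N_0]$, and their total displacement is $tv+O(1)$.

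Start with the trivial piece from $x$ to $x$, for which $q(\tau,x,x)\ge1/A$. Translate each of the $m$ pieces by an element of $\Z^k$, so that it begins within $\diam X$ of the end of the previous one. The last piece ends at a point $y'$ with $\Phi(y')-\Phi(x)=tv+O(1)$, so $d(y,y')\le C$. Using (\ref{glue}) $m$ times gives $q(N'\tau,x,y')\ge1/A$, where $N-C\le N'\le N-N_0+m+1\le N-1$. The lemma now follows from (\ref{move}).
\end{proof}

This proves (\ref{goal}), and hence the proposition.

\section{Proof of Proposition \ref{p3}}

It is enough to treat $k=1$, since we can take a product with a flat $\R^{k-1}$. Let $V$ be a smooth $1$-periodic function with $\frac12\le V\le1$, which equals $\frac12$ on $[-\frac14,\frac14]$ and equals $1$ near $\frac12$. Take
\[
M=\R\times(\R/2\Z),\qquad\text{with metric}\quad V(z)^{-1}ds^2+V(z)\,dz^2.
\]
Let $\Z$ act by translation in $s$, and put $\iota(s,z)=(s,z+1)$. Then $\Phi=s$. The function $\phi=\phi_\xi=\phi_{-\xi}$ is the $1$-periodic positive solution of
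\[
(V^{-1}\phi')'+\xi^2V\phi=\Lambda(\xi)\phi,\qquad\int_0^2\phi^2\,dz=1.
\]

Take $\xi=24R$, which is large. A test function supported in $\{V=1\}$ shows that $\Lambda(\xi)\ge\xi^2-C$. So on $[-\frac14,\frac14]$ we have $\phi''=\kappa^2\phi$, for a constant $\kappa\ge\xi/3$. For $|z|\le\frac18$, it follows that
\[
\phi(z-\tfrac18)+\phi(z+\tfrac18)=2\cosh(\kappa/8)\,\phi(z).
\]
Put $U=(\frac18,\frac78)$, and let $E$ be the complement of $U\cup(U+1)$ in $\R/2\Z$. Squaring and integrating, we find that $\int_E\phi^2\le4e^{-\kappa/4}\le4e^{-2R}$.

Let $(s_t,z_t)$ be the tilted diffusion, started with density $\phi^2$ on a fundamental domain. Then $z_t$ is stationary and reversible, with Dirichlet form $\int V^{-1}(f')^2\phi^2\,dz$. Choose a smooth $\chi$ which is $1$ on $U$ and $0$ on $U+1$. By the spectral theorem,
\begin{align}\label{tunnel}
\Prob(z_0\in U,\ z_t\in U+1)&\le\E\bigl(\chi(z_t)-\chi(z_0)\bigr)^2\\
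&\le2t\int V^{-1}(\chi')^2\phi^2\,dz\le Cte^{-2R}\le Ce^{-R}.\notag
\end{align}
On the other hand, $\Prob(z_0\in U)=\frac12-O(e^{-2R})$ and $\Prob(z_t\in E)=O(e^{-2R})$. The bound (\ref{moment}) does not use $N\le A$, and it gives $\E|s_t-s_0|^2\le C(Rt)^2$. Hence for a suitable $C$ and all large $t$,
\begin{equation}\label{stay}
\Prob(z_0\in U,\ z_t\in U,\ |s_t-s_0|\le CRt)\ge\tfrac14.
\end{equation}
The left side of (\ref{stay}) is the integral of $\nu(x)q(t,x,y)$ over a set of pairs $(x,y)$ with $d(x,y)\le CRt$. By (\ref{tunnel}), the integral of $\nu(x)q(t,x,\iota y)$ over the same set is at most $Ce^{-R}$. So some pair in the set satisfies $q(t,x,\iota y)\le Ce^{-R}q(t,x,y)$. As $u\circ\iota=u$, the proposition follows from (\ref{tilt}).

\section{Proof of Proposition \ref{p4}}

We first collect some facts about hyperbolic groups. Put $X=M/\Gamma$ and $D=1+\diam X$. Fix $o\in M$ and write $|\gamma|=d(o,\gamma o)$. The space $M$ is Gromov hyperbolic. We write $[x,y]$ for a minimizing geodesic, and $(x|y)_m=\frac12(d(x,m)+d(m,y)-d(x,y))$. This differs from $d(m,[x,y])$ by a bounded amount.

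\smallskip\noindent
(a) There is an $\epsilon>0$ such that if $d(x,y)\ge1$, then every path from $x$ to $y$ satisfies $\int e^{-\epsilon d(m,\cdot)}ds\ge c\,e^{-\epsilon(x|y)_m}$ \cite[Chapter 4]{BHK}.

\noindent
(b) There are a finite set $\mathcal S\subset\Gamma$ and an $R_0$ such that for any $x,y,b\in M$, some $\gamma\in\mathcal S$ has $(\gamma b|x)_o\le R_0$ and $(\gamma b|y)_o\le R_0$. Indeed, orbits in the Gromov compactification $\overline M$ are infinite. So for each $(x,y,b)\in\overline M^3$ there is a $\gamma$ with $\gamma b\notin\{x,y\}$. The two products are then bounded near $(x,y,b)$, and $\overline M^3$ is compact.

\noindent
(c) There is a $j_1$ such that convolution by a function $f$ supported in $\{|\gamma|\le r\}$ has norm at most $C(1+r)^{j_1}\|f\|_2$ on $\ell^2(\Gamma)$. This is the rapid decay property of Haagerup, Jolissaint and de la Harpe \cite{Ha}.

\smallskip
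Next, $G_{\lambda_0}$ is finite off the diagonal. Otherwise the positive solution of $\Delta u=-\lambda_0u$ would be unique up to scale \cite[Chapter 4]{Pi}. Then $d\log u$ would descend to $X$, and integrating $\Delta\log u+|d\log u|^2=-\lambda_0$ over $X$ would contradict $\lambda_0>0$.

Let $\lambda<\lambda_0$, and let $W$ be a smooth function with $0\le W\le1$. Write $G^W$ for the Green's function of $-\Delta-\lambda+W$, and also for the corresponding operator. Put $g^W=\min(1,G^W)$. We omit $W$ when it is zero. For now, constants may depend on a lower bound for $\lambda$, but not otherwise on $\lambda$ or $W$.

By cocompactness, $\int_{B(x,1)}G(x,\cdot)\le C$. Harnack's inequality and the Cauchy--Schwarz inequality for the positive operator $G$ then give $G(x,y)\le C$ for $d(x,y)\ge1$. So $G^W\asymp g^W$ at such distances. Harnack's inequality and the minimality of the Green's function give
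\begin{equation}\label{easy}
g^W(x,y)\ge e^{-C(1+d(y,y'))}g^W(x,y'),\qquad g^W(x,m)\,g^W(m,y)\le Cg^W(x,y).
\end{equation}
Put $\kappa(\gamma)=g(o,\gamma o)$ and
\[
\eta(\lambda)=\sum_{\gamma\in\Gamma}\kappa(\gamma)^2\asymp\int_Mg(o,\cdot)^2.
\]
This is finite, since $g(o,\cdot)\le CG1_{B(o,1)}$ and $G$ is bounded on $L^2$.

Finally, let $\mathcal Q(f)=\int(|\nabla f|^2-\lambda f^2)$. Suppose that $f=G_\Omega1_B$, where $G_\Omega$ is the Dirichlet Green's operator of an open set $\Omega$ containing a unit ball $B$. If $\theta$ is bounded and Lipschitz, and vanishes on $B$, then integration by parts gives Agmon's identity
\begin{equation}\label{agmon}
\mathcal Q(e^\theta f)=\int|\nabla\theta|^2e^{2\theta}f^2+\int_Bf.
\end{equation}

The first part of the next lemma is Ancona's inequality \cite{An}, with a constant which is uniform up to $\lambda_0$. It was proved for random walks in \cite{Go}, and in negative curvature in \cite{LL}. We follow the scheme of \cite{Go}, with a Hardy inequality in place of the barriers used there.

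\begin{lemma}\label{ancona}
{\rm(i)} If $(x|y)_m\le R$ then $g^W(x,y)\le C_R\,g^W(x,m)\,g^W(m,y)$.

{\rm(ii)} As $\lambda\to\lambda_0$, we have $\eta(\lambda)\to\infty$.
\end{lemma}
\begin{proof}
Put $S_j=\{\gamma:||\gamma|-j|\le D\}$ and $s_j=\sum_{S_j}\kappa^2$. Given $\alpha\in S_i$ and $\beta\in S_j$, use (b) to choose $\gamma\in\mathcal S$ with $(\alpha^{-1}o|\gamma\beta o)_o\le R_0$. Then $|\alpha\gamma\beta|=i+j+O(1)$, and $\alpha o$ lies near $[o,\alpha\gamma\beta o]$. So the product determines $(\alpha,\beta)$ up to boundedly many choices. For a suitable constant $j_0$, it lies within bounded distance of $S_{i+j-j_0}$. By (\ref{easy}),
\[
s_is_j\le C_2\,s_{i+j-j_0}\qquad(i,j\ge j_0).
\]
If $s_j>C_2$ for some $j>j_0$, then iteration contradicts $\eta(\lambda)<\infty$. Hence $s_j\le C$ for all $j$.

If $x$ and $y$ are within $D$ of $\alpha o$ and $\beta o$, and $d(x,y)\ge1$, then $G(x,y)\le C\kappa(\alpha^{-1}\beta)$. The part of the kernel with $d(x,y)<1$ is bounded on $L^2$ by Schur's test. So (c) gives $\|1_{B(m,j)}G1_{B(m,j)}\|\le C(1+j)^{j_1+1}$. Put $r=d(m,\cdot)$ and $j_2=j_1+2$. Summing over annuli shows that $\|G^{1/2}(1+r)^{-j_2}\|\le C$. Equivalently,
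\begin{equation}\label{hardy}
\mathcal Q(f)\ge c\int(1+r)^{-2j_2}f^2.
\end{equation}

Let $L$ be large and put $\Omega=M\setminus\overline B(m,L)$. Suppose that $x,y\notin B(m,L+2)$, and that $(x|y)_m$ is at most a fixed constant. By (a), a path in $\Omega$ from $B(y,1)$ to $B(x,1)$ has $\int(1+r)^{-j_2}ds\ge ce^{\epsilon L/2}$. Let $\theta$ be the distance in $\Omega$ from $B(y,1)$ for the length element $c'(1+r)^{-j_2}ds$, truncated at $cc'e^{\epsilon L/2}$. For small $c'$, (\ref{agmon}) and (\ref{hardy}) show that $f=G_\Omega1_{B(y,1)}$ satisfies $\int(1+r)^{-2j_2}e^{2\theta}f^2\le C$. By Harnack's inequality,
\begin{equation}\label{super}
G^W_\Omega(x,y)\le G_\Omega(x,y)\le C(1+d(m,x))^{j_2}\exp\bigl(-ce^{\epsilon L/2}\bigr).
\end{equation}

We now prove (i). By (\ref{easy}), we can assume that $m\in[x,y]$, at distance at least $1$ from both ends. Parametrize $[x,y]$ by a unit speed curve $\sigma$ with $\sigma(0)=m$. For $1\le a\le d(x,m)$ and $1\le b\le d(m,y)$, put
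\[
K(a,b)=\sup\frac{G^W(x',y')}{G^W(x',m)\,G^W(m,y')},
\]
where the supremum is over $x'\in\overline B(\sigma(-a),a/10)$ and $y'\in\overline B(\sigma(b),b/10)$. Suppose that $a\ge b$, and that $a$ exceeds a large constant $a_0$. By hyperbolicity, $(x'|y')_{\sigma(-a/2)}$ is bounded. Let $\Omega$ be the complement of $\overline B(\sigma(-a/2),a/20)$. The strong Markov property gives
\[
G^W(x',y')=G^W_\Omega(x',y')+\int_{\partial\Omega}G^W(w,y')\,\omega(dw),
\]
where the weighted hitting measure $\omega$ satisfies $\int G^W(w,m)\,\omega(dw)\le G^W(x',m)$. The integral in the display is therefore at most $K(a/2,b)G^W(x',m)G^W(m,y')$. Since $G^W(x',m)G^W(m,y')\ge e^{-Ca}$, (\ref{super}) yields
\[
K(a,b)\le K(a/2,b)+1/a.
\]
The symmetric inequality holds if $b\ge a$ and $b>a_0$. Halve the larger argument repeatedly until both are at most $a_0$, where $K$ is bounded. The errors form two geometric series, so (i) follows.

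If (ii) fails, then by monotone convergence, (i) holds at $\lambda=\lambda_0$ and $\eta(\lambda_0)<\infty$. In particular, $s_i\to0$. Put $T_j=\sum_{|\gamma|\ge j}\kappa(\gamma)^2$. Any $\gamma$ with $|\gamma|\ge i+j+D$ factors as $\alpha\beta$, with $\alpha\in S_i$, $|\beta|\ge j$, and $\alpha o$ within $D$ of $[o,\gamma o]$. By (i), $T_{i+j+D}\le Cs_iT_j$, so $T_j$ decays exponentially. Then (c) shows that $G_{\lambda_0}$ is bounded on $L^2$. This contradicts $\|G_\lambda\|=(\lambda_0-\lambda)^{-1}$.
\end{proof}

We can now locate the saddle point. Put $d=d(x,y)$ and assume that $d\ge4$.

\begin{lemma}\label{range}
There is a compact interval $J\subset(-\infty,\lambda_0)$, depending on $C_0$, such that $\ell'(J)\supset[d/C_0,\,C_0d]$.
\end{lemma}
\begin{proof}
By (\ref{gauss}) and (\ref{LY}), $p(t,x,y)\ge c\,e^{-C(t+d^2/t)}$ for all $t$. Integrating over $d/\mu\le t\le2d/\mu$ gives $\ell(-\mu^2)\ge-C\mu d$ for $\mu\ge1$. By convexity,
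\[
\ell'(-\mu^2)\le\frac{\ell(0)-\ell(-\mu^2)}{\mu^2}\le\frac{Cd}\mu.
\]

Now let $0\le\lambda<\lambda_0$. For $0\le i\le d$, choose $m_i\in\Gamma o$ within $D$ of the point of $[x,y]$ at distance $i$ from $x$. Let $E_i$ be the set of $b$ with $(b|x)_{m_i}\le R_0$ and $(b|y)_{m_i}\le R_0$. For $b\in E_i$, we have $d(x,b)-d(y,b)=2i-d+O(1)$, so the $E_i$ have bounded overlap. By (b) and (\ref{easy}), $\int_{E_i}g(m_i,\cdot)^2\ge c\,\eta(\lambda)$. By (\ref{easy}) and Lemma \ref{ancona}(i), $g(x,b)g(b,y)\ge c\,g(x,y)g(m_i,b)^2$. Hence
\[
\ell'(\lambda)=\frac{\int_MG(x,b)\,G(b,y)\,db}{G(x,y)}\ge c\,\eta(\lambda)\,d.
\]
The lemma follows from Lemma \ref{ancona}(ii).
\end{proof}

From now on $\lambda\in J$, and constants may depend on $J$. Since $\mathcal Q(f)\ge(\lambda_0-\lambda)\|f\|_2^2$, we can apply (\ref{agmon}) on $M$ to truncations of a small multiple of the distance from $B(m,1)$. This gives an $\epsilon_0>0$ with
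\begin{equation}\label{L2}
\int_Me^{2\epsilon_0d(m,b)}g(m,b)^2\,db\le C.
\end{equation}
The next lemma is a form of the H\"older continuity of Martin kernels; compare \cite{AS,GL}.

\begin{lemma}\label{holder}
If $d(a,b)\ge1$ and $d(a,y)\ge1$ then
\[
\Bigl|\nabla_a\log\frac{G(a,b)}{G(a,y)}\Bigr|\le Ce^{-c\,(b|y)_a}.
\]
\end{lemma}
\begin{proof}
Put $j=\lfloor(b|y)_a/10\rfloor-1$. If $j<1$, the claim is the local gradient estimate for positive solutions. Otherwise, for $1\le i\le j$, let $m_i\in[a,y]$ be at distance $10i$ from $a$. Let $0\le\chi_i\le1$ be smooth, supported in $B(m_i,1)$ and equal to $1$ on $B(m_i,\frac12)$. Let $G_i$ be the Green's operator for $W=\chi_i+\dots+\chi_j$, so that $G_{j+1}=G$. Let $\mathcal M_i$ be the cone of finite positive measures carried by $\{b,y\}\cup\bigcup_{l\ge i}B(m_l,1)$.

Take $\mu\in\mathcal M_{i+1}$ and put $f=G_{i+1}\mu$. The resolvent identity says that $f=G_i(\mu+\chi_if)$. For $w$ in the support of $\mu$, the product $(a|w)_{m_i}$ is bounded. So Lemma \ref{ancona}(i) gives $f(a)\le CG_{i+1}(a,m_i)f(m_i)$. The resolvent identity and Harnack's inequality also give
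\[
G_{i+1}(a,m_i)\le CG_i(a,m_i)\le C\,(G_i\chi_i)(a),\qquad f\ge cf(m_i)\ \text{ on }B(m_i,1).
\]
Hence there is a constant $c_0\in(0,1)$ such that
\[
T_i\mu=\mu+\chi_if-c_0\,\frac{f(a)}{(G_i\chi_i)(a)}\,\chi_i
\]
belongs to $\mathcal M_i$. We have $(G_iT_i\mu)(a)=(1-c_0)f(a)$. Moreover, if $G_{i+1}\mu$ and $G_{i+1}\mu'$ agree at $a$, then $G_iT_i\mu-G_iT_i\mu'=G_{i+1}\mu-G_{i+1}\mu'$ everywhere.

Apply $T_j,\dots,T_1$ in turn to $\delta_b/G(a,b)$ and $\delta_y/G(a,y)$. This writes
\[
\frac{G(\cdot,b)}{G(a,b)}-\frac{G(\cdot,y)}{G(a,y)}
\]
as the difference of two positive solutions of $(\Delta+\lambda)f=0$ on $B(a,2)$, each with value $(1-c_0)^j$ at $a$. The local gradient estimate finishes the proof.
\end{proof}

\begin{lemma}\label{zerofree}
There is an $r_0>0$, independent of $x$, $y$ and $\lambda\in J$, such that $\ell$ extends holomorphically to $|z-\lambda|<r_0$, with $|\ell(z)-\ell(\lambda)|\le1+d$.
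\end{lemma}
\begin{proof}
Let $0\le\chi\le1$ vanish on $B(y,\frac12)$ and equal $1$ outside of $B(y,1)$, with $C^2$-bounds independent of $y$. Put
\[
h_z=\chi\,G_z(\cdot,y)+1-\chi,\qquad\psi_z=-(\Delta+z)h_z,\qquad h=h_\lambda.
\]
Then $h\asymp g(\cdot,y)$, $|\nabla\log h|\le C$, and $\psi_z$ is supported in $\overline B(y,1)$. Since $|G_z|\le G_{\re z}$, interior estimates and Cauchy's estimates give $|\psi_z|\le C$ and $|\psi_z-\psi_\lambda|\le C|z-\lambda|$ for $z$ near $\lambda$.

Let $\mathcal B$ be the Banach space of complex $C^1$ functions on $M$ for which $\|f\|=|f(y)|+\sup|\nabla f|$ is finite. For a bounded function $w$, put $\mathcal Kw=h^{-1}G(hw)$. We claim that
\begin{equation}\label{key}
\|\mathcal Kw\|\le C\|w\|_\infty.
\end{equation}
Suppose that $\|w\|_\infty\le1$. By (\ref{L2}), $hw$ and $G(hw)$ are bounded in $L^2$. So interior estimates bound $\mathcal Kw$ and its gradient on $B(y,3)$. Now let $d(a,y)\ge3$. The same argument bounds the contribution of $w1_{B(a,2)}$ to $\nabla\mathcal Kw(a)$, because $h\asymp h(a)$ on $B(a,2)$. By Lemma \ref{holder}, the remaining contribution is at most
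\[
C\int_{d(a,b)\ge2}e^{-c\,(b|y)_a}\,\frac{g(a,b)\,g(b,y)}{g(a,y)}\,db.
\]
If $j\le(b|y)_a<j+1$, then the point $m_j\in[a,y]$ at distance $j$ from $a$ lies within bounded distance of $[a,b]$ and $[b,y]$. By Lemma \ref{ancona}(i) and (\ref{easy}), the quotient in the integral is then at most $Cg(m_j,b)^2$. So the integral is at most $C\sum_je^{-cj}\int g(m_j,\cdot)^2\le C$. This proves (\ref{key}).

Consider the equation
\begin{equation}\label{riccati}
f=\mathcal K\Bigl(z-\lambda+\nabla f\cdot\nabla f+h^{-1}\bigl[\psi_ze^{-f}-\psi_\lambda(1-f)\bigr]\Bigr),
\end{equation}
where the dot product is complex bilinear. The square bracket equals
\[
(\psi_z-\psi_\lambda)e^{-f}+\psi_\lambda(e^{-f}-1+f).
\]
It is supported in $\overline B(y,1)$, where $|f|\le\|f\|$. By (\ref{key}), on the ball $\|f\|\le\epsilon_1\le1$, the right side of (\ref{riccati}) has norm at most $C(|z-\lambda|+\epsilon_1^2)$ and Lipschitz constant at most $C(|z-\lambda|+\epsilon_1)$. Choose $\epsilon_1\le\epsilon_0$ small, and then $r_0$ small. For $|z-\lambda|<r_0$, the contraction principle gives a solution $f_z\in\mathcal B$ with $\|f_z\|\le\epsilon_1$. It is holomorphic in $z$, and $f_\lambda=0$.

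Multiplying (\ref{riccati}) by $h$ and applying $\Delta+\lambda$ gives
\[
h\Delta f+2\nabla h\cdot\nabla f+h\,\nabla f\cdot\nabla f+(z-\lambda)h-\psi_\lambda=-\psi_ze^{-f}.
\]
This says that $(\Delta+z)(he^{f_z})=-\psi_z$. By (\ref{L2}), $he^{f_z}\in L^2$. Also $h_z\in L^2$, and $z$ is not in the spectrum of $-\Delta$. Hence $he^{f_z}=h_z$. Thus $G_z(x,y)=G_\lambda(x,y)e^{f_z(x)}$, with $|f_z(x)|\le1+d$.
\end{proof}

The last lemma does not use hyperbolicity.

\begin{lemma}\label{decay}
For real $s$,
\[
|G_{\lambda+is}(x,y)|\le\min(1,Cs^{-2})\,e^{-c\,d\min(1,s^2)}\,G_\lambda(x,y).
\]
\end{lemma}
\begin{proof}
Put $U=G_{\lambda+is}(\cdot,y)$. For $r\ge1$, let $N(r)\le1$ be the supremum of $|U|/G(\cdot,y)$ over $M\setminus B(y,r)$. The function $e^{-(\lambda+is)\sigma}U$ solves the heat equation in the time variable $\sigma$, away from $y$. The interior estimate for its second time derivative gives $N(2)\le Cs^{-2}$.

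Let $d(a,y)\ge r+1$, and choose $|\omega|=1$ with $\omega U(a)=|U(a)|$. Then
\[
w(\sigma,\cdot)=e^{-\lambda\sigma}\bigl(N(r)\,G(\cdot,y)-\re(\omega e^{-is\sigma}U)\bigr)
\]
is a nonnegative solution of the heat equation on $\R\times B(a,1)$. By the local parabolic Harnack inequality, $w(0,a)\ge c\,w(-\sigma,a)$ for $\sigma\in[1,2]$. We can choose such a $\sigma$ with $1-\max(0,\cos s\sigma)\ge c\min(1,s^2)$. It follows that
\[
N(r)G(a,y)-|U(a)|\ge c\min(1,s^2)\,N(r)G(a,y).
\]
So $N(r+1)\le(1-c\min(1,s^2))N(r)$. Iterating from $r=2$ proves the lemma.
\end{proof}

We can now finish the proof of Proposition \ref{p4}. By Lemma \ref{range} and strict convexity, $\ell'(\lambda)=t$ has a unique solution, which lies in $J$. By Lemma \ref{decay}, Fourier inversion applies and gives
\[
p(t,x,y)=\frac{e^{-\lambda t}G_\lambda(x,y)}{2\pi}\int_\R e^{-ist}\,\frac{G_{\lambda+is}(x,y)}{G_\lambda(x,y)}\,ds.
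\]
Near $s=0$ the integrand is $e^{d\,F(s)}$, where
\[
F(s)=\frac{\ell(\lambda+is)-\ell(\lambda)-ist}{d}.
\]
By Lemmas \ref{zerofree} and \ref{decay}, $F$ satisfies the hypotheses of Lemma \ref{laplace} with a constant $A$ and with $H=\ell''(\lambda)/d$. In particular, $\ell''(\lambda)\asymp d\asymp t$. Applying Lemma \ref{laplace}, with $d$ as the large parameter, shows that the integral over $|s|<1/A$ is $\sqrt{2\pi/\ell''(\lambda)}+O(d^{-3/2})$. By Lemma \ref{decay}, the rest of the integral is $O(e^{-cd})$. This proves the proposition.

\end{document}
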